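\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\mss}[1]{{\mathsf #1}}
\newcommand{\mtt}[1]{{\mathtt #1}}

\title[Metastable asymptotics in dimension one]{A short proof of the
metastable asymptotics of one-dimensional parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u_\epsilon$ be the solution of
$\partial_t u = \mss b\, \partial_x u + \epsilon\, \mss a\,
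\partial_x^2 u$ on the line, with periodic coefficients and a bounded
continuous initial condition. Landim and Maura expressed the limit of
$u_\epsilon$, as $\epsilon\to0$, at all critical and intermediate
time-scales in terms of a hierarchy of Markov chains. We give a short
proof of their theorem. It rests on one non-asymptotic inequality,
which compares, in total variation and uniformly in the starting point,
a one-dimensional diffusion with a birth-and-death chain on a grid.
Each time-scale is then obtained by choosing the grid and applying
Laplace's method, with no information on the diffusion at the previous
scales.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

For $\epsilon>0$, let
\begin{equation*}
\ms L_\epsilon f \;:=\; \mss b\, f' \,+\, \epsilon\, \mss a\, f''\;,
\end{equation*}
where $\mss a$, $\mss b\in C^1(\bb R)$ have period $1$ and $\mss a>0$.
Assume that $\mss b$ vanishes somewhere and that $\mss b'\neq0$ at each
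of its zeros. The zeros are then alternately stable and unstable
equilibria of the ODE $\dot x=\mss b(x)$. We write
$\mc M=\{m_k:k\in\bb Z\}$ for the stable ones and $\sigma_k$ for the
unstable ones, with $\sigma_k<m_k<\sigma_{k+1}$. Given a bounded
continuous function $u_0$, denote by $u_\epsilon$ the bounded classical
solution of
\begin{equation}
\label{pde}
\partial_t u_\epsilon\,=\,\ms L_\epsilon u_\epsilon\;,\qquad
u_\epsilon(0,\cdot)\,=\,u_0\;.
\end{equation}

Landim and Maura \cite{LM} constructed exponentially large time-scales
$\theta^{(1)}_\epsilon,\dots,\theta^{(\mf q)}_\epsilon$ and, for each
$p$, a sequence of finite sets $\ms M_p(k)\subset\mc M$, $k\in\bb Z$,
and proved that
\begin{equation}
\label{intro}
\lim_{\epsilon\to0}u_\epsilon(t\,\theta^{(p)}_\epsilon,x)
\;=\;\sum_{j,k\in\bb Z}\mtt h_p(x,j)\;p^{(p)}_t(j,k)\;\bar u_p(k)\;.
\end{equation}
Here $\mtt h_p(x,\cdot)$ is a probability measure, $p^{(p)}_t$ is the
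semigroup of a nearest-neighbour Markov chain, and $\bar u_p(k)$ is a
weighted average of $u_0$ over $\ms M_p(k)$. They also found the limit
before the first scale, between two consecutive scales and, for
periodic $u_0$, after the last one. The purpose of this article is to
give a short proof of all these statements.

\subsection*{Reduction to a grid}

The proof in \cite{LM}, the only one we know, follows the resolvent
approach of \cite{LMS}, developed for diffusions in \cite{LLS1,LLS2}.
The resolvent is analysed with boundary-layer test functions, separately
for $p=1$ and $p>1$. This yields the convergence of a trace process,
and then, as in \cite{LLM}, that of the finite-dimensional
distributions. An induction over the time-scales identifies the weights
in $\bar u_p$, and a further argument covers the intermediate scales.

None of these steps is needed below. The right-hand side of
\eqref{intro} is a product of three kernels, and each has an exact
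counterpart for $\epsilon>0$. Choose one point in each set
$\ms M_p(k)$. Let $H$ be the $\ms L_\epsilon$-harmonic interpolation
between these points, $\Pi$ the dual averaging operator, and $Q$ the
birth-and-death generator obtained by integrating $\ms L_\epsilon$
against the interpolating functions. Theorem \ref{grid} states that the
semigroup $P_t$ of \eqref{pde} satisfies
\begin{equation*}
\big\Vert\, P_t-H e^{tQ}\,\Pi\,\big\Vert_{\infty\to\infty}
\;\le\;18\,(1+\gamma t)^2\,(T/t)^{1/3}\;,\qquad t>0\;,
\end{equation*}
where $\gamma$ is the largest total jump rate of $Q$, and $T$ is an
explicit integral. Its proof uses an integration by parts, the energy
inequality and the strong Markov property, and makes no reference to
wells. Laplace's method then gives the limits of $H$, $Q$ and $\Pi$,
and shows that $T=O(\theta^{(p-1)}_\epsilon)$. Thus the critical and
the intermediate scales are covered at once. The only induction left is
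an elementary one, on the graph of the potential.

Several ingredients have appeared before. Markov chain limits of
one-dimensional diffusions with small noise go back to \cite{KN}, and
were derived from the behaviour of the scale function and the speed
measure in \cite{O}. Evans and Tabrizian \cite{ET}, followed by
\cite{ST}, combined an energy estimate with a test function solving an
elliptic equation to treat wells of equal depth. Projecting a reversible
dynamics on hitting probabilities is the basis of the milestoning models
of molecular dynamics \cite{SNLSV}. The closest result to Theorem
\ref{grid} is due to Fornace and Lindsey \cite{FL}, who bound the error
of such reductions for reversible Markov chains in spectral and nuclear
norms. For \eqref{intro} one needs a bound at every starting point,
including those where the reversible measure is exponentially small.
This is provided by Lemma \ref{erg}. The hierarchy and the statements in
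Section \ref{sec2} are those of \cite{LM}, but no result of that article
is used. We rely only on Laplace's method and on textbook facts about
diffusions, which are stated where they are needed.

Section \ref{sec2} contains the statements. In Section \ref{sec3} we
reduce them to the above inequality and to the asymptotics of its
ingredients, which are proved in Sections \ref{sec4} and \ref{sec5},
respectively. Section \ref{sec6} concludes the proof. Appendix
\ref{appA} establishes the properties of the hierarchy, and Appendix
\ref{appB} recalls the proof of the energy inequality.

\section{Notation and Results}
\label{sec2}

Write $\alpha_\epsilon\prec\beta_\epsilon$ if
$\alpha_\epsilon/\beta_\epsilon\to0$, and $[x,y]$ for the closed segment
with endpoints $x$, $y$, in either order. The potential
\begin{equation*}
S(x)\;:=\;-\int_0^x\frac{\mss b(y)}{\mss a(y)}\,dy
\end{equation*}
is of class $C^2$, and $S(x+1)=S(x)+S(1)$. Its critical points are the
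non-degenerate minima $m_k$ and maxima $\sigma_k$. To a local minimum
$m$ and a local maximum $w$ attach the weights
\begin{equation*}
\pi(m)\,:=\,\frac1{\mss a(m)}\sqrt{\frac{2\pi}{S''(m)}}\;,\qquad
\omega(w)\,:=\,\sqrt{\frac{2\pi}{-S''(w)}}\;\cdot
\end{equation*}

\subsection*{Recursive procedure}

The $p$-th layer is a sequence $(\ms M_p(k):k\in\bb Z)$ of finite,
non-empty subsets of $\mc M$ with three properties:
$\max\ms M_p(k)<\min\ms M_p(k+1)$; there is $\mf u_p\ge1$ such that
$\ms M_p(k+\mf u_p)=\ms M_p(k)+1$; and $S$ takes a single value $S_p(k)$
on $\ms M_p(k)$. The first layer is $\ms M_1(k)=\{m_k\}$.

Given the $p$-th layer, let $\Lambda_p(k,k+1)=\Lambda_p(k+1,k)$ be the
maximum of $S$ on the \emph{gap} $[\max\ms M_p(k),\min\ms M_p(k+1)]$,
and $\ms W_p(k)$ the set of points of the gap where it is attained. Put
\begin{equation*}
\pi_p(k)\,:=\sum_{m\in\ms M_p(k)}\pi(m)\;,\qquad
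\omega_p(k,k+1)\,=\,\omega_p(k+1,k)\,:=\sum_{w\in\ms W_p(k)}\omega(w)\;.
\end{equation*}
The lowest barrier and the corresponding time-scale are
\begin{equation*}
\mf h_p\,:=\,\min_{|k-l|=1}\big\{\Lambda_p(k,l)-S_p(k)\big\}\;,\qquad
\theta^{(p)}_\epsilon\,:=\,e^{\mf h_p/\epsilon}\;.
\end{equation*}
Let $\bb X_p$ be the nearest-neighbour Markov chain on $\bb Z$ with the
$\mf u_p$-periodic rates
\begin{equation}
\label{rates}
R_p(k,l)\,:=\,\frac{\mb 1\{\Lambda_p(k,l)-S_p(k)=\mf h_p\}}
{\pi_p(k)\,\omega_p(k,l)}\;,\qquad |k-l|=1\;.
\end{equation}
Denote by $\bb L_p$ its generator and by $p^{(p)}_t(j,k)$ its transition
probabilities.

If $\bb X_p$ has no finite closed irreducible class (by periodicity,
this is the same as having at most one closed irreducible class), stop
and set $\mf q:=p$. Otherwise, the sets $\ms M_{p+1}(\cdot)$ are the
unions $\bigcup_{k\in\mf R}\ms M_p(k)$, where $\mf R$ runs over the
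closed irreducible classes, listed from left to right. The choice of the
index $0$ is immaterial. Lemma \ref{hier} shows that this is again a
layer, that $\mf q<\infty$, and that $0<\mf h_1<\dots<\mf h_{\mf q}$. We
adopt the conventions
\begin{equation*}
\mf h_0\,:=\,0\;,\qquad\theta^{(0)}_\epsilon\,:=\,\epsilon^{-1}\;.
\end{equation*}

\subsection*{The parabolic equation}

For $\min\ms M_p(k)\le x<\min\ms M_p(k+1)$, let $\mtt h_p(x,\cdot)$ be
the probability measure on $\{k,k+1\}$ given by
\begin{equation}
\label{hp}
\mtt h_p(x,k+1)\,:=\,\frac1{\omega_p(k,k+1)}\sum_{w\in\ms W_p(k)}
\omega(w)\,\Big(\mb 1\{w<x\}+\tfrac12\,\mb 1\{w=x\}\Big)\;.
\end{equation}
In particular, $\mtt h_1(x,k)=1$ for $\sigma_k<x<\sigma_{k+1}$, and
$\mtt h_1(\sigma_k,k-1)=\mtt h_1(\sigma_k,k)=1/2$. Let
\begin{equation*}
\bar u_p(k)\,:=\sum_{m\in\ms M_p(k)}\frac{\pi(m)}{\pi_p(k)}\,u_0(m)\;.
\end{equation*}
The next statement gathers Theorems 2.1 and 2.5 of \cite{LM}.

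\begin{theorem}
\label{main}
Let $u_0$ be bounded and continuous, and $1\le p\le\mf q$.
\begin{enumerate}
\item[(a)] For every $t>0$ and $x\in\bb R$,
\begin{equation*}
\lim_{\epsilon\to0}u_\epsilon(t\,\theta^{(p)}_\epsilon,x)
\;=\;\sum_{j,k\in\bb Z}\mtt h_p(x,j)\;p^{(p)}_t(j,k)\;\bar u_p(k)\;.
\end{equation*}
\item[(b)] If
$\theta^{(p-1)}_\epsilon\prec\varrho_\epsilon\prec\theta^{(p)}_\epsilon$,
then, for every $x\in\bb R$,
\begin{equation*}
\lim_{\epsilon\to0}u_\epsilon(\varrho_\epsilon,x)
\;=\;\sum_{j\in\bb Z}\mtt h_p(x,j)\;\bar u_p(j)\;.
\end{equation*}
\item[(c)] If $1\prec\varrho_\epsilon\prec\theta^{(1)}_\epsilon$ and
$\sigma_k<x<\sigma_{k+1}$, then
$u_\epsilon(\varrho_\epsilon,x)\to u_0(m_k)$.
\end{enumerate}
\end{theorem}

\subsection*{The last layer}

Either all the rates $R_{\mf q}(k,k+1)$ are positive or all the rates
$R_{\mf q}(k,k-1)$ are. Otherwise, by periodicity,
$R_{\mf q}(j,j-1)=R_{\mf q}(k,k+1)=0$ for some $j\le k$, and
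$\{j,\dots,k\}$ would contain a closed irreducible class. Hence, for
each integer $\ell\ge1$, the chain $\bb X_{\mf q}$ taken modulo
$\ell\,\mf u_{\mf q}$ is irreducible. Let $\pi_{\mf q,\ell}$ be its
stationary law. The following is Theorem 2.8 of \cite{LM}.

\begin{theorem}
\label{last}
Let $u_0$ be continuous and $\ell$-periodic, and
$\theta^{(\mf q)}_\epsilon\prec\varrho_\epsilon$. Then, uniformly in
$x\in\bb R$,
\begin{equation*}
\lim_{\epsilon\to0}u_\epsilon(\varrho_\epsilon,x)\;=\;
\sum_{k=0}^{\ell\mf u_{\mf q}-1}\pi_{\mf q,\ell}(k)\;\bar u_{\mf q}(k)\;.
\end{equation*}
\end{theorem}

\begin{remark}
In \cite{LM}, $\mss a'$ and $\mss b'$ are assumed to be Lipschitz
continuous. We do not need this hypothesis.
\end{remark}

\section{Sketch of the proof}
\label{sec3}

Let $X_\epsilon$ solve
$dX_\epsilon=\mss b(X_\epsilon)\,dt+\sqrt{2\epsilon\,\mss
a(X_\epsilon)}\,dW$, where $W$ is a Brownian motion, and set
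$P_tf(x):=\bb E_x[f(X_\epsilon(t))]$. For bounded continuous $f$, the
function $P_tf$ is the bounded classical solution of \eqref{pde} with
initial condition $f$ \cite[Sections 6.4, 6.5]{F}. Thus
$u_\epsilon(t,\cdot)=P_tu_0$. The dependence on $\epsilon$ of $P_t$, and
of the objects defined in this section, is omitted from the notation.

The scale and speed measures are
\begin{equation*}
\xi(dx)\,:=\,\frac{e^{S(x)/\epsilon}}{\sqrt\epsilon}\,dx\;,\qquad
\mu(dx)\,:=\,\frac{e^{-S(x)/\epsilon}}{\sqrt\epsilon\;\mss a(x)}\,dx\;.
\end{equation*}
If $Df:=\sqrt\epsilon\,e^{-S/\epsilon}f'$ denotes the derivative with
respect to $\xi$, then
\begin{equation}
\label{feller}
(\ms L_\epsilon f)\,d\mu\;=\;(Df)'\,dx\;.
\end{equation}
Hence $\ms L_\epsilon$ is symmetric with respect to the infinite measure
$\mu$, whether or not $S$ is periodic.

A \emph{grid} is a strictly increasing sequence $(z_k:k\in\bb Z)$ such
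that $z_{k+n}=z_k+1$ for some $n\ge1$ and all $k$. Let
$r_k:=\xi([z_k,z_{k+1}])$, and define the hat functions
\begin{equation*}
e_k(x)\,:=\,\frac{\xi([z_{k-1},x])}{r_{k-1}}\;\text{ on }[z_{k-1},z_k]\;,
\qquad
e_k(x)\,:=\,\frac{\xi([x,z_{k+1}])}{r_k}\;\text{ on }[z_k,z_{k+1}]\;,
\end{equation*}
and $e_k:=0$ elsewhere. They form a partition of unity. Let
$M_k:=\int e_k\,d\mu$, and let $\nu_k$ be the probability measure
$M_k^{-1}e_k\,d\mu$. For $f\in C_b(\bb R)$ and $g\in\ell^\infty(\bb Z)$,
put
\begin{equation*}
(\Pi f)(k):=\nu_k(f)\;,\quad Hg:=\sum_{k}g(k)\,e_k\;,\quad
(Qg)(k):=\frac{g(k+1)-g(k)}{M_k\,r_k}+\frac{g(k-1)-g(k)}{M_k\,r_{k-1}}\;\cdot
\end{equation*}
Throughout, $\Vert\cdot\Vert$ is the supremum norm or the associated
operator norm. The operators $P_t$, $\Pi$, $H$ and $e^{tQ}$ are given by
probability kernels, and so have norm one. Finally, let
\begin{equation*}
T\,:=\,\max_k\;r_k\int e_k\,e_{k+1}\,d\mu\;,\qquad
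\gamma\,:=\,\max_k\;\frac1{M_k}\Big(\frac1{r_k}+\frac1{r_{k-1}}\Big)\;,
\end{equation*}
so that $\Vert Q\Vert=2\gamma$. A unit translation multiplies $\xi$ and
$\mu$ by reciprocal constants. Therefore the rates of $Q$, and the two
sequences maximised above, are $n$-periodic in $k$.

\begin{theorem}
\label{grid}
For every $\epsilon>0$, every grid and every $t>0$,
\begin{equation*}
\big\Vert\,P_t-He^{tQ}\,\Pi\,\big\Vert\;\le\;18\,(1+\gamma t)^2\,(T/t)^{1/3}\;.
\end{equation*}
\end{theorem}

The bound is small when $t$ is much larger than $T$ and at most of order
$1/\gamma$. The next result shows that, for a suitable grid, this range
covers the times in Theorem \ref{main}(a) and (b), and it identifies the
limits of the three kernels.

\begin{proposition}
\label{lap}
Fix $1\le p\le\mf q$ and take the grid $z_k:=\min\ms M_p(k)$. Then, as
$\epsilon\to0$,
\begin{enumerate}
\item[(i)] $T=O(\theta^{(p-1)}_\epsilon)$;
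\item[(ii)] $\Vert\theta^{(p)}_\epsilon Q-\bb L_p\Vert\to0$;
\item[(iii)] for each $k$, $\nu_k$ converges weakly to
$\pi_p(k)^{-1}\sum_{m\in\ms M_p(k)}\pi(m)\,\delta_m$;
\item[(iv)] for each $k$ and $x$, $e_k(x)\to\mtt h_p(x,k)$.
\end{enumerate}
\end{proposition}

\section{Proof of Theorem \ref{grid}}
\label{sec4}

We use two classical facts. The first is the energy inequality, whose
proof is recalled in Appendix \ref{appB}: if $\varphi$ is continuous
with compact support, then
\begin{equation}
\label{energy}
\int(DP_t\varphi)^2\,d\xi\;\le\;\frac1{2t}\int\varphi^2\,d\mu\;.
\end{equation}
The second concerns the hitting time $\tau$ of the grid. By
\cite[Section 5.5.C]{KS}, for $x\in[z_k,z_{k+1}]$,
\begin{equation}
\label{hit}
\bb P_x[X_\epsilon(\tau)=z_j]\,=\,e_j(x)\;,\qquad
\bb E_x[\tau]\,=\,r_k\int_{z_k}^{z_{k+1}}
e_{k+1}(x\wedge y)\,e_k(x\vee y)\,\mu(dy)\;.
\end{equation}
On this interval $e_{k+1}$ increases and $e_k$ decreases, so that
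$\bb E_x[\tau]\le T$.

Let $(\Gamma f)(k):=f(z_k)$ be the restriction to the grid, and note
that $\Gamma H$ is the identity.

\begin{lemma}
\label{flux}
For $f\in C_b(\bb R)$, $t>0$ and $k\in\bb Z$,
$\partial_t(\Pi P_tf)(k)=(Q\Gamma P_tf)(k)$. In particular,
$\Vert\Pi P_t-\Pi P_s\Vert\le2\gamma\,|t-s|$ for all $s$, $t\ge0$.
\end{lemma}

\begin{proof}
Let $u=P_tf$. By \eqref{feller} and an integration by parts,
\begin{equation*}
\int e_k\,\ms L_\epsilon u\,d\mu\;=\;-\int e_k'\,Du\,dx
\;=\;\frac1{r_k}\int_{z_k}^{z_{k+1}}u'\,dx
-\frac1{r_{k-1}}\int_{z_{k-1}}^{z_k}u'\,dx\;=\;M_k\,(Q\Gamma u)(k)\;.
\qedhere
\end{equation*}
\end{proof}

\subsection*{Local ergodicity}

To close the equation of Lemma \ref{flux}, we have to replace the point
values $\Gamma P_tf$ by the averages $\Pi P_tf$. Let
$\eta(t):=\sqrt{T/t}+\gamma t$.

\begin{lemma}
\label{erg}
For all $t>0$, $\Vert P_t-H\Pi\Vert\le7\,\eta(t)$.
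\end{lemma}

\begin{proof}
On the support of $e_k$ we have $1-e_k=e_{k-1}+e_{k+1}$ and
$\xi([z_k,y])=r_{k-1}e_{k-1}(y)+r_ke_{k+1}(y)$. Hence, by the
definitions of $T$ and $\gamma$,
\begin{equation}
\label{overlap}
\nu_k(1-e_k)\,\le\,\gamma T\;,\qquad
\int\xi([z_k,y])\,\nu_k(dy)\,\le\,\frac{2T}{M_k}\;\cdot
\end{equation}

Fix $f$ with $\Vert f\Vert\le1$. We first consider the diffusion
starting from $z_k$. Let $s>0$ and $v:=P_s(e_kf)$. Since
$\int(e_kf)^2d\mu\le M_k$, the Cauchy--Schwarz inequality and
\eqref{energy} give
\begin{equation*}
|v(y)-v(z_k)|^2\;\le\;\xi([z_k,y])\int(Dv)^2\,d\xi
\;\le\;\xi([z_k,y])\,\frac{M_k}{2s}\;\cdot
\end{equation*}
Integrating with respect to $\nu_k$ yields
$|v(z_k)-\nu_k(v)|\le\sqrt{T/s}$. Moreover,
$|\nu_k(v)-\nu_k(e_kf)|\le2\gamma s$ by Lemma \ref{flux}, and
$|\nu_k(e_kf)-\nu_k(f)|\le\gamma T$ by \eqref{overlap}. Therefore,
\begin{equation*}
\big|\,P_s(e_kf)(z_k)-\nu_k(f)\,\big|\;\le\;\beta(s)\,:=\,
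\sqrt{T/s}+2\gamma s+\gamma T\;.
\end{equation*}
For $f=1$ this reads $P_s(1-e_k)(z_k)\le\beta(s)$. Thus the factor $e_k$
can be removed:
\begin{equation}
\label{point}
\big|\,P_sf(z_k)-\nu_k(f)\,\big|\;\le\;2\,\beta(s)\;.
\end{equation}

Now let $x\in\bb R$. We may assume that $t\ge T$, since otherwise
$7\eta(t)>2$. By \eqref{hit},
$H\Pi f(x)=\sum_k\bb P_x[X_\epsilon(\tau)=z_k]\,\nu_k(f)$. On the event
$\{\tau\le t/2\}$, apply the strong Markov property and \eqref{point}
with $s=t-\tau$. This gives
\begin{equation*}
|P_tf(x)-H\Pi f(x)|\;\le\;2\sup_{t/2\le s\le t}\beta(s)
+2\,\bb P_x[\tau>t/2]\;\le\;2\sqrt{2T/t}+6\gamma t+4T/t\;\le\;7\,\eta(t)\;.
\qedhere
\end{equation*}
\end{proof}

\subsection*{The reduced equation}

\begin{proof}[Proof of Theorem \ref{grid}]
Again we may assume that $t\ge T$. Let $\delta:=t^{2/3}T^{1/3}\le t$, so
that $\eta(\delta)=(1+\gamma t)(T/t)^{1/3}$. By Lemmata \ref{erg} and
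\ref{flux}, for all $s\ge\delta$,
\begin{equation}
\label{close}
\Vert P_s-H\Pi P_s\Vert\;\le\;\Vert(P_\delta-H\Pi)P_{s-\delta}\Vert
+\Vert\Pi P_{s-\delta}-\Pi P_s\Vert\;\le\;9\,\eta(\delta)\;.
\end{equation}
Consequently, the norm of $(\Gamma-\Pi)P_s=\Gamma(P_s-H\Pi P_s)$ is at
most $9\eta(\delta)$ for $s\ge\delta$. For $s<\delta$ it is at most $2$.

By Lemma \ref{flux},
$\partial_s\,\Pi P_sf=Q\,\Pi P_sf+Q(\Gamma-\Pi)P_sf$ in each coordinate,
and all terms are bounded uniformly in $s$ and in the coordinate. By
Duhamel's formula,
\begin{equation*}
\Pi P_tf-e^{tQ}\,\Pi f\;=\;\int_0^te^{(t-s)Q}\,Q\,(\Gamma-\Pi)P_sf\,ds\;.
\end{equation*}
Hence
$\Vert\Pi P_t-e^{tQ}\Pi\Vert\le2\gamma\,[\,2\delta+9t\,\eta(\delta)\,]
\le(4+18\gamma t)\,\eta(\delta)$. Together with \eqref{close} for $s=t$,
this gives
$\Vert P_t-He^{tQ}\Pi\Vert\le(13+18\gamma t)\,\eta(\delta)$.
\end{proof}

\section{Proof of Proposition \ref{lap}}
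\label{sec5}

Fix $p$, recall that $z_k=\min\ms M_p(k)$, and let
\begin{equation}
\label{cells}
w_k\,:=\,\min\ms W_p(k)\;,\qquad V_k\,:=\,[w_{k-1},w_k]\;.
\end{equation}
Besides $\mf h_{p-1}<\mf h_p$, the next lemma is all we need to know
about the hierarchy. It is proved in Appendix \ref{appA}.

\begin{lemma}
\label{valley}
The maximum of $S$ on $[z_k,z_{k+1}]$ is attained exactly on
$\ms W_p(k)$, and the minimum of $S$ on $V_k$ exactly on $\ms M_p(k)$.
Moreover,
\begin{equation}
\label{climb}
S(x)-S(y)\,\le\,\mf h_{p-1}\qquad\text{for all }\,y\in V_k\,,\;x\in[z_k,y]\;.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{lap}]
By periodicity, only finitely many $k$ have to be considered. Below, $C$
denotes constants which do not depend on $\epsilon\in(0,1)$.

\smallskip\noindent{\bf Step 1: Laplace's method.}
By Lemma \ref{valley}, for continuous $f$,
\begin{equation}
\label{laplace}
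e^{-S(w_k)/\epsilon}\,r_k\,\to\,\omega_p(k,k+1)\;,\qquad
e^{S(z_k)/\epsilon}\int_{V_k}f\,d\mu\,\to\sum_{m\in\ms M_p(k)}\pi(m)f(m)\;.
\end{equation}
In the same way, for $x\in[z_k,z_{k+1}]$,
$e^{-S(w_k)/\epsilon}\,\xi([z_k,x])$ converges to the sum in \eqref{hp};
a maximum located at the endpoint $x$ contributes half of a Gaussian
integral. This proves (iv). By \eqref{laplace}, \eqref{rates} and the
definition of $\mf h_p$,
\begin{equation}
\label{kramers}
\frac{\theta^{(p)}_\epsilon}{\mu(V_k)\,r_k}\,\to\,R_p(k,k+1)\;,\qquad
\frac{\theta^{(p)}_\epsilon}{\mu(V_k)\,r_{k-1}}\,\to\,R_p(k,k-1)\;.
\end{equation}

\smallskip\noindent{\bf Step 2: The inner barriers.}
We claim that
\begin{equation}
\label{double}
\int_{V_k}\xi([z_k,y])\,\mu(dy)\;\le\;C\,\theta^{(p-1)}_\epsilon\;.
\end{equation}
Consider the part $y\ge z_k$, the other one being symmetric. It is the
$\xi\otimes\mu$-measure of the triangle $\{z_k\le x\le y\le w_k\}$. Cut
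$[z_k,w_k]$ at the critical points of $S$. It suffices to bound the
portion of the triangle where $x\in I$, $y\in J$, for two of the
resulting intervals, with $I=J$ or $I$ to the left of $J$.

If $I=J$ and $S$ increases on $I$, then $S(x)\le S(y)$ on this portion,
whose measure is thus at most $C/\epsilon$. In all other cases, the
point $x_I$ where $S$ is largest on $I$ and the point $y_J$ where $S$ is
smallest on $J$ satisfy $x_I\le y_J$. Both are non-degenerate critical
points. By Laplace's method and \eqref{climb},
\begin{equation*}
\xi(I)\,\mu(J)\;\le\;C\,e^{[S(x_I)-S(y_J)]/\epsilon}
\;\le\;C\,e^{\mf h_{p-1}/\epsilon}\;.
\end{equation*}
As $\epsilon^{-1}+e^{\mf h_{p-1}/\epsilon}\le C\,\theta^{(p-1)}_\epsilon$,
the claim follows.

\smallskip\noindent{\bf Step 3: From valleys to hat functions.}
On $[z_k,z_{k+1}]$, the two functions $r_k\,|e_k-\mb 1_{V_k}|$ and
$r_k\,|e_{k+1}-\mb 1_{V_{k+1}}|$ are equal to $\xi([z_k,y])$ for
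$y<w_k$, and to $\xi([y,z_{k+1}])$ for $y>w_k$. By \eqref{double}, their
$\mu$-integral over this interval is at most
$C\,\theta^{(p-1)}_\epsilon$. Since they dominate $r_k\,e_k\,e_{k+1}$,
(i) holds. Furthermore, by \eqref{kramers},
\begin{equation*}
\frac1{\mu(V_k)}\int|e_k-\mb 1_{V_k}|\,d\mu\;\le\;
\frac{C\,\theta^{(p-1)}_\epsilon}{\mu(V_k)}
\Big(\frac1{r_{k-1}}+\frac1{r_k}\Big)\;\le\;
C\,\frac{\theta^{(p-1)}_\epsilon}{\theta^{(p)}_\epsilon}\;\to\;0\;.
\end{equation*}
Hence $M_k/\mu(V_k)\to1$, and the total variation distance between
$\nu_k$ and $\mu(\,\cdot\,|V_k)$ vanishes. Thus (ii) follows from
\eqref{kramers}, and (iii) from \eqref{laplace}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{last}}
\label{sec6}

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)} and {\rm(b)}]
Suppose that $\theta^{(p-1)}_\epsilon\prec\varrho_\epsilon$ and that
$\varrho_\epsilon/\theta^{(p)}_\epsilon\to t\in[0,\infty)$. Take the
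grid of Proposition \ref{lap}. By (i) and (ii),
$T/\varrho_\epsilon\to0$ and $\varrho_\epsilon Q\to t\,\bb L_p$ in norm.
In particular, $\gamma\varrho_\epsilon$ is bounded. By Theorem
\ref{grid},
\begin{equation}
\label{final}
\lim_{\epsilon\to0}\big\Vert\,P_{\varrho_\epsilon}
-He^{t\bb L_p}\,\Pi\,\big\Vert\;=\;0\;.
\end{equation}
Therefore,
\begin{equation*}
u_\epsilon(\varrho_\epsilon,x)\;=\;\sum_{j}e_j(x)\sum_k
p^{(p)}_t(j,k)\,\nu_k(u_0)\,+\,o(1)\;.
\end{equation*}
The sum over $j$ has at most two terms, and $e_j(x)\to\mtt h_p(x,j)$ by
(iv). By (iii), $\nu_k(u_0)\to\bar u_p(k)$ for each $k$. Dominated
convergence gives (a) when $t>0$, and (b) when $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(c)}]
Part (b) applies to $\varrho_\epsilon\vee\epsilon^{-3/2}$. We may
therefore assume that $\varrho_\epsilon\le\epsilon^{-3/2}$. Let $m=m_k$
and $\psi(y)=(y-m)^4$. Since $\mss b'(m)<0$, there is $c>0$ such that,
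for $\kappa>0$ small and $|y-m|\le\kappa$,
\begin{equation*}
\ms L_\epsilon\psi(y)\;\le\;-c\,(y-m)^4
+12\,\epsilon\,\Vert\mss a\Vert\,(y-m)^2\;\le\;C\epsilon^2\;.
\end{equation*}
Let $\tau_\kappa$ be the exit time from $(m-\kappa,m+\kappa)$. By
Dynkin's formula,
$\kappa^4\,\bb P_y[\tau_\kappa\le\epsilon^{-3/2}]\le\psi(y)+C\sqrt\epsilon$
for $y$ in this interval, and the bound is trivial for the other $y$.

Let $\mtt x(\cdot)$ solve $\dot{\mtt x}=\mss b(\mtt x)$,
$\mtt x(0)=x$. For fixed $t_0$, Gronwall's inequality shows that
$X_\epsilon(t_0)\to\mtt x(t_0)$ in $\bb P_x$-probability. By the Markov
property at time $t_0$,
\begin{equation*}
\limsup_{\epsilon\to0}\,
\bb P_x\big[\,|X_\epsilon(\varrho_\epsilon)-m|\ge\kappa\,\big]
\;\le\;\kappa^{-4}\,\psi(\mtt x(t_0))\;.
\end{equation*}
The right-hand side vanishes as $t_0\to\infty$. Thus
$X_\epsilon(\varrho_\epsilon)\to m$ in probability, and (c) follows.
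\end{proof}

\begin{proof}[Proof of Theorem \ref{last}]
Take $p=\mf q$, and let $c$ be the asserted limit. The sequences
$\Pi u_0$ and $\bar u_{\mf q}$ are $\ell\mf u_{\mf q}$-periodic, so that
$\Vert\Pi u_0-\bar u_{\mf q}\Vert\to0$. The operators $P_s$ and $H$ are
contractions which preserve constants. Hence, by \eqref{final}, for each
$t>0$,
\begin{equation*}
\limsup_{\epsilon\to0}\Vert P_{\varrho_\epsilon}u_0-c\Vert\;\le\;
\limsup_{\epsilon\to0}\Vert P_{t\theta^{(\mf q)}_\epsilon}u_0-c\Vert
\;\le\;\Vert e^{t\bb L_{\mf q}}\bar u_{\mf q}-c\Vert\;.
\end{equation*}
The last term vanishes as $t\to\infty$, because $\bb X_{\mf q}$ modulo
$\ell\mf u_{\mf q}$ is a finite irreducible chain.
\end{proof}

\begin{remark}
The convergence of the finite-dimensional distributions
\cite[Theorem 3.2]{LM}, which we did not use, also follows. Let
$\ms E_k\supset\ms M_p(k)$, $k\in\bb Z$, be disjoint open sets, and
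$0<t_1<\dots<t_n$. The norm in \eqref{final} is a total variation
distance between kernels, so that \eqref{final} applies to bounded Borel
functions. By the Markov property,
\begin{equation*}
\bb P_x\big[X_\epsilon(t_i\theta^{(p)}_\epsilon)\in\ms E_{k_i},\,
1\le i\le n\big]\,=\,\big(He^{t_1\bb L_p}B_1\,e^{(t_2-t_1)\bb L_p}B_2
\cdots e^{(t_n-t_{n-1})\bb L_p}B_n1\big)(x)+o(1)\;,
\end{equation*}
where $B_ig:=\Pi(\mb 1_{\ms E_{k_i}}Hg)$. By \eqref{overlap},
$|B_ig(j)-\nu_j(\ms E_{k_i})g(j)|\le2\gamma T\Vert g\Vert$. By
Proposition \ref{lap}, $\gamma T\to0$ and
$\nu_j(\ms E_{k_i})\to\mb 1\{j=k_i\}$. The limit is therefore the
probability that $\bb X_p(t_i)=k_i$ for all $i$, when $\bb X_p(0)$ has
law $\mtt h_p(x,\cdot)$.
\end{remark}

\appendix

\section{The hierarchical structure}
\label{appA}

For $h\ge0$, write $x\to_hy$ if
\begin{equation*}
S(y)\,\le\,S(x)\qquad\text{and}\qquad\max_{[x,y]}S\,\le\,S(x)+h\;.
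\end{equation*}
This is a variant of the notion of stability level, familiar from the
pathwise approach to metastability \cite{MNOS}. The relation persists
when $h$ increases, and it is transitive because
$[x,z]\subset[x,y]\cup[y,z]$. Let $\ms M_p:=\bigcup_k\ms M_p(k)$.

\begin{lemma}
\label{hier}
Each step of the recursive procedure produces a layer, and
$\mf q<\infty$. For $1\le p\le\mf q$,
\begin{enumerate}
\item[(H1)] $m\to_{\mf h_{p-1}}m'$ whenever $m$, $m'$ belong to the same
set $\ms M_p(k)$;
\item[(H2)] for each $x\in\bb R\setminus\ms M_p$, there is $m\in\ms M_p$
such that $x\to_{\mf h_{p-1}}m$ and $S(m)<S(x)$;
\item[(H3)] $\mf h_p>\mf h_{p-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p=1$, (H1) and (H3) are clear, and (H2) holds by descending from
$x$ to an adjacent local minimum. Assume that the $p$-th layer satisfies
(H1)--(H3), and that $\bb X_p$ has a finite closed irreducible class.
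Closed irreducible classes, called classes below, are intervals of
$\bb Z$, and their translates by $\pm\mf u_p$ are classes. Hence only
finitely many states are accessible from any given one, and the sets
$\ms M_{p+1}(\cdot)$ are finite, ordered and periodic. Since some rate
is positive, not every state is a class by itself. Thus
$\mf u_{p+1}<\mf u_p$, and the procedure must stop.

Suppose that $R_p(k,l)>0$. Then
$\Lambda_p(k,l)-S_p(k)=\mf h_p\le\Lambda_p(k,l)-S_p(l)$, so that
\begin{equation}
\label{down}
S_p(l)\,\le\,S_p(k)\;,\quad\text{with equality if and only if }\,R_p(l,k)>0\;.
\end{equation}
By (H1) and (H3), $S\le S_p(k)+\mf h_p$ on the convex hulls of
$\ms M_p(k)$ and $\ms M_p(l)$, and the same bound holds on the gap
between them. Thus $m\to_{\mf h_p}m'$ for all $m\in\ms M_p(k)$,
$m'\in\ms M_p(l)$. By transitivity, this holds whenever $l$ is
accessible from $k$. This proves (H1) for $p+1$. In particular, $S$ is
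constant on each set $\ms M_{p+1}(\cdot)$, and these sets form a layer.

If $k$ belongs to no class, a path of jumps leads from $k$ to a state
$l$ in some class. At least one of these jumps cannot be reversed, so
that $S_p(l)<S_p(k)$ by \eqref{down}. This proves (H2) for $p+1$ when
$x\in\ms M_p\setminus\ms M_{p+1}$. When $x\notin\ms M_p$, apply first
(H2) for $p$, and use transitivity.

Finally, if $k$ is an endpoint of a class and $l$ a neighbour of $k$
outside it, then $R_p(k,l)=0$, that is,
$\Lambda_p(k,l)-S_p(k)>\mf h_p$. The gap between $\ms M_p(k)$ and
$\ms M_p(l)$ is contained in the gap of layer $p+1$ on that side of the
class. Hence every barrier of layer $p+1$ exceeds $\mf h_p$, which is
(H3) for $p+1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{valley}]
Let $h=\mf h_{p-1}$. By (H3) and the definition of $\mf h_p$,
\begin{equation}
\label{wall}
S(w_{k-1})\wedge S(w_k)\;>\;S(z_k)+h\;.
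\end{equation}
By (H1), $S\le S(z_k)+h$ on the convex hull of $\ms M_p(k)$. The
assertion on the maximum follows.

The other two assertions amount to the following: each $y\in V_k$
satisfies $y\to_hz_k$, and $S(y)>S(z_k)$ unless $y\in\ms M_p(k)$. For
$y\in\ms M_p(k)$ this is (H1). Any other $y\in V_k$ lies outside
$\ms M_p$. By (H2) and (H1), there is then $j$ such that $y\to_hz_j$ and
$S(z_j)<S(y)$. If $j=k$ we are done. If $j>k$, then $w_k\in[y,z_j]$, so
that $S(w_k)\le S(y)+h$. By \eqref{wall}, $S(y)>S(z_k)$. Moreover,
$[y,z_k]\subset[y,z_j]\cup[z_k,w_k]$, and $S\le S(w_k)\le S(y)+h$ on the
last segment. Thus $y\to_hz_k$. If $j<k$, the same argument applies with
$w_{k-1}$ in place of $w_k$.
\end{proof}

\section{The energy inequality}
\label{appB}

Inequality \eqref{energy} is a standard property of symmetric
semigroups. We recall a direct proof, for fixed $\epsilon$. As the
coefficients are bounded and Lipschitz continuous, and $\inf\mss a>0$,
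the kernel $Z(t,x,y)$ of $P_t$ satisfies, on bounded time intervals,
\begin{equation*}
|\partial_t^i\,\partial_x^jZ(t,x,y)|\;\le\;
C\,t^{-(1+2i+j)/2}\,e^{-c(x-y)^2/t}\;,\qquad2i+j\le2\;,
\end{equation*}
see \cite[Chapter IV, (13.1)]{LSU}. Thus, if $\varphi$ is continuous
with compact support, $v_t:=P_t\varphi$ and these derivatives of it have
Gaussian decay in $x$, locally uniformly in $t>0$, while the densities
of $\xi$ and $\mu$ grow at most exponentially. This justifies the
computations below, and shows that $v_t\to\varphi$ in $L^2(\mu)$ as
$t\to0$.

Let $E(t):=\int(Dv_t)^2d\xi$. By \eqref{feller} and an integration by
parts,
\begin{equation*}
\frac d{dt}\int v_t^2\,d\mu\,=\,-2E(t)\;,\qquad
E(t)-E(s)\,=\,-\int(v_t-v_s)\,\ms L_\epsilon(v_t+v_s)\,d\mu\;.
\end{equation*}
The second identity gives $E'(t)=-2\int(\ms L_\epsilon v_t)^2d\mu\le0$.
By the first one,
$2t\,E(t)\le2\int_0^tE(s)\,ds\le\int\varphi^2d\mu$, which is
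\eqref{energy}.

\end{document}
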